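\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Abar}{\ensuremath{\overline{\mathrm{A4}}}}

\title{A short proof of the existence of the carrying simplex\\ for a retrotone map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mierczy\'nski and Baigent on the
existence of a carrying simplex, or a weak carrying simplex, for a continuous
competitive Kolmogorov map. The hypotheses and conclusions are unchanged. We
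define the simplex as the attractor of the orthant with the origin removed, and
read off its shape from two order relations between it and the global attractor.
One comes from minimising a scalar over a compact set, the other from Brouwer's
fixed point theorem.
\end{abstract}

\section*{Introduction}

A community of $d$ species with separate generations is commonly modelled by a
\emph{Kolmogorov map} $F_i(x)=x_if_i(x)$ of the first orthant, in which $f_i$ is
the per-capita growth factor of species $i$. When the species compete and their
densities do not change too much in one generation, the map is \emph{retrotone}:
states that are ordered now were ordered a generation ago. The long-term dynamics
then typically takes place on the \emph{carrying simplex}, a compact invariant
unordered hypersurface that attracts every nonzero state.

This surface was found by Hirsch \cite{Hirsch88} for competitive differential
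equations. For maps the theory goes back to Smith \cite{Smith}, Wang and Jiang
\cite{WJ}, and Diekmann, Wang and Yan \cite{DWY}. Hirsch \cite{Hirsch08}
announced a theorem for continuous retrotone maps, Ruiz-Herrera \cite{RH} proved
a theorem of this kind, and Hou \cite{Hou21} treated $C^1$ maps that are only
weakly retrotone. Our subject is the theorem of Mierczy\'nski and Baigent
\cite[Thm.~2.2]{MB}, which needs no differentiability, covers both the retrotone
and the weakly retrotone case, and lists nine properties of the simplex. It has
since been applied to periodic Carath\'eodory systems \cite{BM26}. We know of no
other proof in this generality.

Earlier constructions follow one of two plans. The first takes the boundary of
the repulsion basin of the origin, or of the global attractor
\cite{Smith,WJ,RH}. The second iterates a graph transform on unordered
hypersurfaces \cite{Baigent19,MB}. Both require information on how $F$ acts on
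sets: that it carries boundaries to boundaries or hypersurfaces to hypersurfaces,
and that its image contains whole order intervals. In \cite{MB} this comes from a
global inversion theorem and the Jordan--Brouwer separation theorem. The
Kuratowski limits of two monotone sequences of hypersurfaces are then identified
by means of the Harnack metric, and attraction is deduced from an
attractor--repeller decomposition.

None of these steps is needed below. Let $\Gamma$ be the global attractor and let
$\Sigma$ be the attractor of the orthant with the origin removed, so that
invariance and attraction come with the definition. We show that
\begin{itemize}
\item no point of $\Sigma$ lies below $\theta y$ with $y\in\Gamma$ and $\theta<1$
      (Lemma~\ref{lm:scaling});
\item every point outside $\Gamma$ lies above a point of $\Sigma$
      (Lemma~\ref{lm:above}).
\end{itemize}
Each proof takes one paragraph, and the geometry of $\Sigma$ follows from the two
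statements. Apart from elementary facts on compactness and connectedness, the
only result we quote is Brouwer's theorem that a continuous map of a closed cube
into itself has a fixed point. It is used once.

Several ingredients are borrowed. The description of $\Sigma$ as an attractor is
in \cite{Hirsch08}. Hou \cite[Sect.~2]{Hou25}, studying type-K systems, defines
two attractors as in \eqref{eq:def} below and relates them as in our
Subsection~\ref{ss:orbits}. The monotonicity of the ratios $x_i/y_i$ along
ordered orbits, which Hirsch \cite{Hirsch08} credits to Wang and Jiang
\cite{WJ}, is basic to the earlier proofs and to ours. Passing to an extremal
scalar is Krasnosel'ski\u{\i}'s device for concave operators \cite{Kras}, and
applying Brouwer's theorem to a truncated map is standard for complementarity
problems \cite{Eaves}. The preliminary lemmas and the proof of asymptotic
completeness are condensed forms of arguments in \cite{RH,Hou21,MB}. What we
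believe to be new is the direct proof of Lemma~\ref{lm:above}, and its use
together with the minimisation in Lemma~\ref{lm:scaling} in place of any
construction of a surface.

Section~\ref{sec:notation} contains the definitions. In
Section~\ref{sec:existence} we state the theorem and prove it. The two
attractors are set up in Subsections~\ref{ss:axes} and~\ref{ss:attractors}, the
main argument is in Subsection~\ref{ss:shape}, and
Subsections~\ref{ss:orbits}--\ref{ss:Lipschitz} supply the remaining properties.

\section{Notation and definitions}\label{sec:notation}

Let $C_+=[0,\infty)^d$, let $\ev_1,\dots,\ev_d$ be the standard basis of $\RR^d$,
and put $\ev=\ev_1+\dots+\ev_d$. We use the norm $\norm{x}=\max_i|x_i|$; the
theorem does not depend on this choice. We write $x\le y$ if $y-x\in C_+$, $x<y$
if in addition $x\neq y$, and $x\ll y$ if $x_i<y_i$ for every $i$. Further,
$[x,y]=\{z:x\le z\le y\}$, and $I(x)=\{i:x_i>0\}$ is the \emph{support} of
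$x\in C_+$. The \emph{radial projection} $x\mapsto x/\sum_i x_i$ maps
$C_+\setminus\{0\}$ onto $\Delta=\{x\in C_+:\sum_i x_i=1\}$, and $\Pi$ is the
orthogonal projection onto $\ev^\perp$.

\begin{definition}
A set $B\subset C_+$ is \emph{unordered} if it contains no pair $x<y$. It is
\emph{weakly unordered} if it contains no pair $x<y$ with $x_i<y_i$ for all
$i\in I(y)$.
\end{definition}

\begin{definition}
Let $F\colon C_+\to C_+$ and $B\subset C_+$. The map $F$ is \emph{weakly
retrotone} in $B$ if $x,y\in B$ and $F(x)<F(y)$ imply that $x<y$, with $x_i<y_i$
whenever $F_i(x)<F_i(y)$. It is \emph{retrotone} in $B$ if they imply that
$x_i<y_i$ for all $i\in I(y)$.
\end{definition}

A set $B$ is \emph{invariant} if $F(B)=B$. A compact set $B$ \emph{attracts} $A$
if each neighbourhood of $B$ contains $F^n(A)$ for all large $n$. There is at
most one nonempty compact invariant set that attracts every bounded set; it is
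called the \emph{compact attractor of bounded sets}, or global attractor. A
\emph{backward orbit} of $x$ is a sequence $(x^{(n)})_{n\le0}$ in $C_+$ with
$x^{(0)}=x$ and $F(x^{(n-1)})=x^{(n)}$. Appending $F(x),F^2(x),\dots$ gives a
\emph{total orbit}. The next definition, and the numbering of the properties,
follow \cite{MB}.

\begin{definition}
A set $\Sigma\subset C_+\setminus\{0\}$ is a \emph{carrying simplex}
[\emph{weak carrying simplex}] if the compact attractor of bounded sets $\Gamma$
exists and
\begin{itemize}
\item[(i)] $\Sigma\subset\Gamma$, and $\Sigma$ is unordered [weakly unordered];
\item[(ii)] the radial projection maps $\Sigma$ homeomorphically onto $\Delta$;
\item[(iii)] $F$ maps $\Sigma$ homeomorphically onto itself;
\item[(iv)] every bounded $A\subset C_+$ with $0\notin\bar A$ is attracted by
      $\Sigma$;
\item[(v)] to each nonzero $x\in C_+$ [each nonzero $x\in\Gamma$] there
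      corresponds $y\in\Sigma$ with $\norm{F^n(x)-F^n(y)}\to0$.
\end{itemize}
\end{definition}

The four additional properties are:
\begin{itemize}
\item[(vi)] $\Sigma$ is the boundary of $\Gamma$ in $C_+$,
      $\Gamma=[0,1]\Sigma$, and $\Gamma$ is order convex, that is,
      $[x,y]\subset\Gamma$ whenever $x,y\in\Gamma$ and $x\le y$;
\item[(vii)] $\Gamma\setminus\Sigma=[0,1)\Sigma$, and a point lies in this set
      exactly when it has a backward orbit tending to $0$;
\item[(viii)] a point lies in $\Sigma$ exactly when it has a total orbit that is
      bounded and bounded away from $0$;
\item[(ix)] the restriction of $\Pi$ to $\Sigma$ has a Lipschitz inverse.
\end{itemize}

\section{Existence of a carrying simplex}\label{sec:existence}

Let $F_i(x)=x_if_i(x)$, where $f\colon C_+\to C_+$. For $\varkappa>0$ put
$b=1+\varkappa$ and $\Lambda=[0,b\ev]$. We keep the assumptions of \cite{MB} and
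their labels.
\begin{itemize}
\item[A1] $f$ is continuous and $f\gg0$ on $C_+$.
\item[A2] $f_i(\ev_i)=1$ for each $i$.
\item[A3] $F\colon\Lambda\to F(\Lambda)$ is a local homeomorphism for the
      relative topologies, and $F$ is weakly retrotone in $\Lambda$.
\item[A4] If $x,y\in C_+$ and $x<y$, then $f(x)\ge f(y)$, with $f_i(x)>f_i(y)$
      whenever $x_i<y_i$.
\item[\Abar] If $x,y\in\Lambda$ and $F(x)<F(y)$, then $f(x)\ge f(y)$, with
      $f_i(x)>f_i(y)$ whenever $x_i>0$ and $F_i(x)<F_i(y)$.
\end{itemize}
The stronger variants are the following.
\begin{itemize}
\item[A3$'$] As A3, with `retrotone' in place of `weakly retrotone'.
\item[A4$'$] If $x,y\in C_+$ and $x<y$, then $f(x)\gg f(y)$.
\end{itemize}

\begin{theorem}[Mierczy\'nski and Baigent]\label{thm:main}
Assume \textup{A1}, \textup{A2} and one of the following:
\begin{itemize}
\item[\textup{(I)}] \textup{A3} holds for some $\varkappa>0$, and \textup{A4}
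      holds;
\item[\textup{(II)}] \textup{A3} and \Abar{} hold for every $\varkappa>0$.
\end{itemize}
Then $F$ has a weak carrying simplex $\Sigma$ with the properties
\textup{(vi)--(ix)}. If moreover \textup{A3$'$} holds for some $\varkappa>0$, or
\textup{A4$'$} holds, then $\Sigma$ is a carrying simplex.
\end{theorem}

The rest of the section proves this theorem. By A1, $F$ preserves supports. In
particular only $0$ is mapped to $0$, and A3$'$ implies A3. We fix a $\varkappa$
for which A3 holds, taking the one from A3$'$ if that is assumed.

\subsection{Injectivity and restriction to the axes}\label{ss:axes}

\begin{lemma}\label{lm:step}
$F$ is injective on $\Lambda$. If $x,y\in\Lambda$ and $F(x)\le F(y)$, then
$x\le y$, $f(x)\ge f(y)$, and
\[
  f_i(x)>f_i(y)\quad\text{whenever}\quad 0<F_i(x)<F_i(y).
\]
\end{lemma}

\begin{proof}
Let $D$ be the set of $x\in\Lambda$ such that $F(x)=F(x')$ for some
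$x'\in\Lambda\setminus\{x\}$. It is closed, because $\Lambda$ is compact and $F$
is locally injective on $\Lambda$. It is also open in $\Lambda$: if $V,V'$ are
disjoint relatively open neighbourhoods of $x,x'$, then $F(V')$ is open in
$F(\Lambda)$, so $V\cap F^{-1}(F(V'))$ is a neighbourhood of $x$ contained in
$D$. Since $\Lambda$ is connected and $0\notin D$, the set $D$ is empty.

This also settles the case $F(x)=F(y)$ of the second assertion. If $F(x)<F(y)$,
combine weak retrotonicity with A4 or \Abar.
\end{proof}

\begin{lemma}\label{lm:axes}
We have $f(0)\gg\ev$. For $x\in C_+$, $F_i(x)\le1$ if $x_i\le1$, and
$F_i(x)<x_i$ if $x_i>1$.
\end{lemma}

\begin{proof}
Fix $i$ and put $g(s)=f_i(s\ev_i)$ and $G(s)=sg(s)$, so that $g(1)=G(1)=1$ and
$G(0)=0$. Being continuous and injective on $[0,b]$, $G$ is strictly increasing
there. It therefore suffices to show that
\[
  g\text{ is strictly decreasing on }[0,\infty)
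  \qquad\text{and}\qquad F_i(x)\le G(x_i)\text{ on }C_+ .
\]
In case (I) both facts follow at once from A4, the second because
$x_i\ev_i\le x$. In case (II) we may take $b$ as large as we like. Then
Lemma~\ref{lm:step} gives $g(s)>g(t)$ for $0<s<t$, and hence for $s=0$ too, by
continuity. If $G(x_i)<F_i(x)$, then $F(x_i\ev_i)<F(x)$ with strict inequality
in coordinate $i$, and weak retrotonicity gives the absurdity $x_i<x_i$.
\end{proof}

From here on the cases (I) and (II) need not be distinguished.

\subsection{The attractors $\Gamma$ and $\Sigma$}\label{ss:attractors}

By Lemma~\ref{lm:axes}, $F(\Lambda)\subset\Lambda$, and there are $c>1$ and
$\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:norms}
  \norm{F(x)}\ge c\norm{x}\ \text{ if }\norm{x}\le\varepsilon,
  \qquad
  \norm{F(x)}<\norm{x}\ \text{ if }\norm{x}>1 .
\end{equation}
By compactness there is $\delta\in(0,\varepsilon]$ such that
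$\norm{F(x)}\ge\delta$ whenever $\varepsilon\le\norm{x}\le b$. Then $F$ maps the
compact set $K=\{x\in\Lambda:\norm{x}\ge\delta\}$ into itself. Define
\begin{equation}\label{eq:def}
  \Gamma=\bigcap_{n\ge0}F^n(\Lambda),\qquad \Sigma=\bigcap_{n\ge0}F^n(K).
\end{equation}
Clearly $\Sigma\subset\Gamma$ and $0\in\Gamma\setminus\Sigma$.

\begin{proposition}\label{pr:attractors}
$\Gamma$ is the compact attractor of bounded sets, and $F$ maps it
homeomorphically onto itself. The set $\Sigma$ is nonempty and compact, and
satisfies \textup{(iii)} and \textup{(iv)}.
\end{proposition}

\begin{proof}
As decreasing intersections of nonempty compact sets, $\Gamma$ and $\Sigma$ are
nonempty and compact, and attract $\Lambda$ and $K$ respectively. Since $F$ is
injective on $\Lambda$, it commutes with these intersections. So it maps each of
the two compact sets bijectively, hence homeomorphically, onto itself.

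Let $A\subset[0,a\ev]$, where $a>b$. By \eqref{eq:norms}, the quotient
$\norm{F(x)}/\norm{x}$ has a maximum $q<1$ on the shell $b\le\norm{x}\le a$. Thus
$F^m(\bar A)\subset\Lambda$ once $q^ma\le b$, and $\Gamma$ attracts $A$. If
$0\notin\bar A$, the compact set $F^m(\bar A)$ is bounded away from $0$. On
$\Lambda\setminus K$ each step multiplies the norm by at least $c$, so a further
iterate takes $F^m(\bar A)$ into $K$. Hence $\Sigma$ attracts $A$.
\end{proof}

From now on $F^{-1}$ is the inverse of $F\colon\Gamma\to\Gamma$. By
Lemma~\ref{lm:step} it preserves the order $\le$.

\subsection{The shape of $\Sigma$}\label{ss:shape}

\begin{lemma}\label{lm:scaling}
There are no $x\in\Sigma$, $y\in\Gamma$ and $\theta\in[0,1)$ with
$x\le\theta y$.
\end{lemma}

\begin{proof}
The triples $(x,y,\theta)\in\Sigma\times\Gamma\times[0,1]$ with $x\le\theta y$
form a nonempty compact set. Take one with the least $\theta$, and suppose that
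$\theta<1$. Put $u=F^{-1}(x)\in\Sigma$ and $v=F^{-1}(y)\in\Gamma$. For each $i$
in the nonempty set $I(u)=I(x)$ we have $0<x_i<y_i$, so Lemma~\ref{lm:step} gives
\[
  \frac{u_i}{v_i}=\frac{x_i}{y_i}\cdot\frac{f_i(v)}{f_i(u)}
  <\frac{x_i}{y_i}\le\theta .
\]
Hence $u\le\theta'v$ with $\theta'=\max_{i\in I(u)}u_i/v_i<\theta$, contrary to
minimality.
\end{proof}

\begin{lemma}\label{lm:above}
For each $w\in C_+\setminus\Gamma$ the order interval $[0,w]$ meets $\Sigma$.
\end{lemma}

\begin{proof}
Let $n$ be so large that $w\notin F^n(\Lambda)$. We have $F^n_i(x)=x_ip_i(x)$,
where $p_i=\prod_{k=0}^{n-1}f_i\circ F^k$ is continuous and positive. By
Brouwer's theorem, applied to the cube $\Lambda$, there is $x\in\Lambda$ with
\[
  x_i=\min\{\,b,\ w_i/p_i(x)\,\},\qquad i=1,\dots,d .
\]
Then $F^n(x)\le w$, with equality in every coordinate $i$ for which $x_i<b$. As
$F^n(x)\ne w$, some $x_i$ equals $b$, and so $x\in K$. Thus the decreasing
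compact sets $F^n(K)\cap[0,w]$ are nonempty, and so is their intersection
$\Sigma\cap[0,w]$.
\end{proof}

\begin{proposition}\label{pr:shape}
$\Sigma$ satisfies \textup{(ii)} and \textup{(vi)}, and
$\Gamma\setminus\Sigma=[0,1)\Sigma$.
\end{proposition}

\begin{proof}
Let $U=\Sigma+C_+$, which is closed because $\Sigma$ is compact. We claim that
\begin{equation}\label{eq:cover}
  \Gamma\cup U=C_+,\qquad \Gamma\cap U=\Sigma .
\end{equation}
The first equality is Lemma~\ref{lm:above}. For the second, let $x\le y$ with
$x\in\Sigma$ and $y\in\Gamma$. Then
$\norm{F^{-n}(y)}\ge\norm{F^{-n}(x)}\ge\delta$, so $y\in F^n(K)$ for all $n$,
that is, $y\in\Sigma$.

By \eqref{eq:cover}, $\Gamma\setminus\Sigma=C_+\setminus U$ is open in $C_+$. For
$x\in\Sigma$, Lemma~\ref{lm:scaling} shows that
\begin{equation}\label{eq:ray}
  tx\in C_+\setminus U=\Gamma\setminus\Sigma\ \text{ if }0\le t<1,
  \qquad tx\notin\Gamma\ \text{ if }t>1 .
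\end{equation}
In particular no point of $\Sigma$ is interior to $\Gamma$, so $\Sigma$ is the
boundary of $\Gamma$ in $C_+$. Each ray in $C_+$ from the origin starts in
$\Gamma$ and leaves it, hence meets $\Sigma$, and by \eqref{eq:ray} it does so
only once. The radial projection is thus a continuous bijection of the compact
set $\Sigma$ onto $\Delta$, which gives (ii). Now \eqref{eq:ray} yields
$\Gamma=[0,1]\Sigma$ and $\Gamma\setminus\Sigma=[0,1)\Sigma$.

Finally, let $0\le w\le y$ with $y\in\Gamma$. For $\theta\in[0,1)$ we have
$\theta w\le\theta y$, so $\theta w\notin U$ by Lemma~\ref{lm:scaling}, and
$\theta w\in\Gamma$. Letting $\theta\to1$ gives $w\in\Gamma$. Hence $\Gamma$ is
order convex.
\end{proof}

\begin{proposition}\label{pr:unordered}
$\Sigma$ is weakly unordered. Under \textup{A3$'$} or \textup{A4$'$} it is
unordered.
\end{proposition}

\begin{proof}
If $x<y$ and $x_i<y_i$ for all $i\in I(y)$, then $x\le\theta y$ for some
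$\theta\in[0,1)$. By Lemma~\ref{lm:scaling}, $\Sigma$ contains no such pair.

If $\Sigma$ is not unordered then, by invariance, $F(x)<F(y)$ for some
$x,y\in\Sigma$, and so $x<y$. Under A3$'$ we get $x_i<y_i$ for all $i\in I(y)$.
Under A4$'$ the same follows from $x_if_i(x)\le y_if_i(y)$ and $f_i(x)>f_i(y)$.
This has just been excluded.
\end{proof}

This proves both versions of (i).

\subsection{Backward orbits in $C_+$}\label{ss:orbits}

\begin{proposition}
$\Sigma$ satisfies \textup{(vii)} and \textup{(viii)}.
\end{proposition}

\begin{proof}
If infinitely many terms of a backward orbit of $x$ lie in a set $A$, then
$x\in F^n(A)$ for infinitely many $n$, so $x$ belongs to every compact set that
attracts $A$. By Proposition~\ref{pr:attractors}, a bounded backward orbit of $x$
therefore has all its terms in $\Gamma$, so it is $(F^{-n}(x))_{n\ge0}$; and
unless it tends to $0$, we have $x\in\Sigma$. Conversely, every $x\in\Gamma$ has
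the bounded total orbit $(F^n(x))_{n\in\mathbb{Z}}$, and for $x\in\Sigma$ this
orbit stays in $K$. Both characterisations follow. The formula in (vii) is part
of Proposition~\ref{pr:shape}.
\end{proof}

\subsection{Asymptotic completeness}\label{ss:asymptotic}

The next statement contains both versions of (v).

\begin{proposition}
Let $x\in C_+\setminus\{0\}$. If $x\in\Gamma$, or if $\Sigma$ is unordered, then
there is $y\in\Sigma$ with $\norm{F^n(x)-F^n(y)}\to0$.
\end{proposition}

\begin{proof}
Since $F(\Sigma)=\Sigma$, we may replace $x$ by an iterate. So assume that either
$x\in\Gamma$, or all $F^n(x)$, $n\ge0$, lie in $\Lambda\setminus\Gamma$. By (ii)
and (iii) there is $y^{(n)}\in\Sigma$ such that $F^n(y^{(n)})$ lies on the ray
through $F^n(x)$. Let $y\in\Sigma$ be a limit point of the sequence $(y^{(n)})$.
Each $y^{(n)}$ has support $I(x)$, so $I(y)\subset I(x)$.

If $x\in\Gamma$, then $F^n(x)\le F^n(y^{(n)})$ by \eqref{eq:ray}.
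Lemma~\ref{lm:step} gives $F^k(x)\le F^k(y^{(n)})$ for $0\le k\le n$, and in the
limit
\begin{equation}\label{eq:ordered}
  F^k(x)\le F^k(y)\qquad\text{for all }k\ge0 .
\end{equation}
In the other case the same argument gives \eqref{eq:ordered} with the inequality
reversed. By compactness it suffices to show that $u=v$ for every limit point
$(u,v)$ of the sequence $(F^k(x),F^k(y))$. The points $u$ and $v$ are comparable
and, by (iv), lie in $\Sigma$. So we are done if $\Sigma$ is unordered.

Let $x\in\Gamma$. Then $F(u)\le F(v)$ by \eqref{eq:ordered}. Suppose that
$F_i(u)<F_i(v)$ for some $i$. Then $v_i>0$, so $i\in I(y)\subset I(x)$. By
\eqref{eq:ordered} and Lemma~\ref{lm:step}, the ratios $r_k=F^k_i(x)/F^k_i(y)$
lie in $(0,1]$ and satisfy
\[
  \frac{r_{k+1}}{r_k}=\frac{f_i(F^k(x))}{f_i(F^k(y))}\ge1 .
\]
They therefore converge to some $r>0$. Passing to the limit, we find
$f_i(u)=f_i(v)$ and $F_i(u)=rF_i(v)>0$, which contradicts Lemma~\ref{lm:step}.
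Hence $F(u)=F(v)$, and $u=v$.
\end{proof}

\subsection{Lipschitz property}\label{ss:Lipschitz}

Let $x,y\in\Sigma$ and $z=x-y$. As $\Sigma$ is weakly unordered,
$\min_i z_i\le0\le\max_i z_i$. Since $\Pi z$ differs from $z$ by a multiple of
$\ev$,
\[
  \norm{x-y}\le\max_i z_i-\min_i z_i
  =\max_i(\Pi z)_i-\min_i(\Pi z)_i\le2\norm{\Pi x-\Pi y}.
\]
This is (ix), and the proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
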